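\documentclass[10pt]{article}
\usepackage{amsfonts, amsmath, amsthm, amssymb, times, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Aa}{\mathfrak{a}}
\newcommand{\brho}{\bar{\rho}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sl}{\mathfrak{sl}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bJ}{\mathbf{J}}
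\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}

\title{On the large image theorem for non-CM Hida families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $p$ be an odd prime and $F$ a primitive $p$-ordinary Hida family without CM. Lang's large image theorem says that, under hypotheses on the residual representation, a conjugate of the image of the Galois representation of $F$ contains a congruence subgroup of $\SL_2(\I_0)$, where $\I_0$ is the ring fixed by the conjugate self-twists of $F$. We give a short proof, by linear algebra and successive approximation, which needs no hypothesis on the residual representation. We also determine when the conjugating matrix can be chosen to be integral.
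\end{abstract}

\section{Introduction}
Let $F$ be a Hida family with coefficients in a domain $\I$ that is finite over $\Lambda = \Z_p[[T]]$. Its Galois representation $\rho_F$ takes values in $\GL_2$ of the fraction field of $\I$. When $F$ does not have CM, the visible constraints on the image of $\rho_F$ are the conjugate self-twists, the automorphisms $\sigma$ for which $\rho_F^\sigma$ is a twist of $\rho_F$. Lang's theorem \cite{La} says that there are essentially no others: up to conjugation, the image contains a congruence subgroup over the ring $\I_0$ fixed by these automorphisms. In this paper we show that the theorem follows quickly from the presence in the image of two matrices, one diagonal and one unipotent, both coming from the decomposition group at $p$.

For classical modular forms the corresponding result is due to Ribet \cite{R85} and Momose \cite{Mo}. Families with large residual image were studied by Mazur, Wiles and Boston \cite{MW} and by Fischman \cite{F}. Hida \cite{H} allowed small residual image and found congruence subgroups over $\Lambda$, using Pink's classification of pro-$p$ subgroups of $\SL_2$ \cite{P}. Lang passed from $\Lambda$ to $\I_0$. Her proof applies the Ribet--Momose theorem to arithmetic specializations, lifts their twists by deformation theory, compares different specializations by means of Goursat's lemma and obstruction theory, and returns to the family through Pink's theory. It also uses Zhao's theorem \cite{Zhao} on indecomposability at $p$. Conti, Lang and Medvedovsky \cite{CLM} later gave a second approach, building on Bella\"iche's development of Pink's theory \cite{Be}. Their main theorem is purely algebraic and applies far beyond Hida families. It assumes a regularity condition on the residual representation, and its proof requires a detailed study of residual twists and their lifts.

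Of the tools just listed we keep only Zhao's theorem, whose sole function is to supply the unipotent matrix. The new point is to span a Lie algebra, over the \emph{fraction field} of $\Lambda$, by the nilpotent matrices $\bn$ for which the whole group $1 + \Lambda\bn$ lies in the image. Over a field, a dimension count identifies this Lie algebra. Since its generators already exponentiate into the image, no Lie correspondence is needed to return to the group. The residual representation never appears, so we obtain the theorem with no assumption on it. To our knowledge this generality is new.

Several smaller ideas are borrowed. Conjugation by an inertia element is used to produce $\Lambda$-module structures in \cite{H} and \cite{La}, and those papers and \cite{Be} decompose Lie algebras under a diagonal matrix. Our successive approximation is of the kind found in Section IV.3.4 of \cite{Se} and in Boston's appendix to \cite{MW}. The argument that locates the values of a twist character is Momose's (Lemma 1.5 of \cite{Mo}).

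\section{Main theorems and plan of the paper}
Our notation follows \cite{La}. Let $p > 2$ be prime and $\Lambda = \Z_p[[T]]$. Write $Q(R)$ for the fraction field of a domain $R$ and $\m_R$ for the maximal ideal of a local ring $R$. Let $D_p$ be a decomposition group at $p$ in $G_\Q = \Gal(\overline{\Q}/\Q)$.

Let $F = \sum a(n, F)q^n$ be a primitive cuspidal Hida family of tame level $N_0$, whose Nebentypus $\chi$ is a character modulo $N = N_0p^r$, with $r \geq 1$. Let $\chi_1$ be $\chi$ with its wild part at $p$ removed. The coefficients of $F$ lie in a domain $\I$ that contains $\Lambda_\chi = \Z_p[\chi][[T]]$ and is finite over it. Put
\[
K = Q(\I), \qquad \I' = \Lambda_\chi[\{a(\ell, F) : \ell \nmid N\}], \qquad \F = \I'/\m_{\I'}.
\]
Since $F$ is primitive, $Q(\I') = K$.

Finitely generated $\Lambda$-modules carry the $\m_\Lambda$-adic topology. They are compact and Hausdorff, their submodules are closed, and linear maps between them are continuous. We use the following standard properties of $\rho_F : G_\Q \to \GL_2(K)$ (see \cite{H86}, Section 2.2 of \cite{W}, or Section 4.3 of \cite{GME}).
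\begin{itemize}
\item[(G1)] The representation $\rho_F$ is irreducible, and it is a continuous map into a finitely generated $\Lambda$-submodule of $M_2(K)$. At a prime $\ell \nmid N$ it is unramified and $\tr \rho_F(\Frob_\ell) = a(\ell, F)$.
\item[(G2)] We have $\det \rho_F = \chi_1\nu$. Here $\nu$ is the composite of the $p$-adic cyclotomic character with a continuous character $\Z_p^\times \to \Lambda^\times$ that sends $1 + p$ to
\[
t := (1 + T)/(1 + p).
\]
\item[(G3)] Over $K$ we have $\rho_F|_{D_p} \cong \bigl(\begin{smallmatrix} \varepsilon & u\\ 0 & \delta \end{smallmatrix}\bigr)$ with $\delta$ unramified.
\end{itemize}

\begin{definition}
A \underline{conjugate self-twist} of $F$ is a $\Lambda$-algebra automorphism $\sigma$ of $K$ for which some Dirichlet character $\eta_\sigma$ satisfies $\sigma(a(\ell, F)) = \eta_\sigma(\ell)a(\ell, F)$ for almost all primes $\ell$. The family has \underline{CM} if this holds with $\sigma = 1$ and a nontrivial character.
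\end{definition}

From now on $F$ does not have CM, so $\sigma$ determines $\eta_\sigma$. Let $\Gamma$ be the group of conjugate self-twists and $\I_0$ the ring of elements of $\I'$ fixed by $\Gamma$. As in \cite{La}, it contains $\Lambda$. For an ideal $\Aa$ of a ring $R$, put $\Gamma_R(\Aa) = \ker(\SL_2(R) \to \SL_2(R/\Aa))$. This is a \textit{congruence subgroup} of $\SL_2(R)$ when $\Aa \neq 0$.

\begin{definition}
Let $R$ be a subring of $K$. We call $\rho_F$ \underline{$R$-full} if $\gamma(\im \rho_F)\gamma^{-1}$ contains a congruence subgroup of $\SL_2(R)$ for some $\gamma \in \GL_2(K)$.
\end{definition}

\begin{theorem}\label{main}
Let $p > 2$ and let $F$ be a primitive non-CM Hida family. Then $\rho_F$ is $\I_0$-full. More precisely, there are a basis of $K^2$ and a nonzero $b \in \Lambda$ such that
\[
\Gamma_{\I_0}(b\I_0) \subseteq \im \rho_F \subseteq K^\times \GL_2(Q(\I_0)).
\]
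\end{theorem}

Theorem 2.4 of \cite{La} asserts $\I_0$-fullness under three further hypotheses: $|\F| \neq 3$, the residual representation $\brho_F$ is absolutely irreducible, and $\brho_F$ is \textit{$H_0$-regular}. The last means that $\bar{\varepsilon} \neq \bar{\delta}$ on $D_p \cap H_0$, where $H_0 = \bigcap_{\sigma \in \Gamma} \ker \eta_\sigma$.

When $\brho_F$ is absolutely irreducible, $\rho_F$ has a conjugate with values in $\GL_2(\I')$. Such a model is used in \cite{La}, so the statement there can also be read as asking for a conjugating matrix in $\GL_2(\I')$. The following supplement settles that version as well.

\begin{theorem}\label{integral}
Assume in addition that $\brho_F$ is absolutely irreducible, and let $\rho : G_\Q \to \GL_2(\I')$ be conjugate to $\rho_F$. Some $\GL_2(\I')$-conjugate of $\im \rho$ contains a congruence subgroup of $\SL_2(\I_0)$ if and only if
\begin{equation}\tag{int}\label{int}
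\eta_\sigma \equiv 1 \bmod \m_{\I'} \text{ for every } \sigma \in \Gamma \text{ that acts trivially on } \F.
\end{equation}
\end{theorem}

If \eqref{int} fails then $\brho_F$ is isomorphic to its twist by a nontrivial character. So \eqref{int} is automatic unless $\brho_F$ is induced from a quadratic field. Example \ref{example} satisfies all three hypotheses of \cite{La} but not \eqref{int}. Thus, even under those hypotheses, conjugation by $\GL_2(K)$ has to be allowed.

To describe the proof, call a subgroup $G \subseteq \GL_2(K)$ \textit{closed} if $G \cap M$ is closed in $M$ for every finitely generated $\Lambda$-submodule $M$ of $M_2(K)$. By (G1) and compactness, every conjugate of $\im \rho_F$ is closed. Define
\[
\cN(G) = \{\bn \in M_2(K) : \bn^2 = 0 \text{ and } 1 + \Lambda\bn \subseteq G\},
\]
and let $\cL(G) \subseteq \Sl_2(K)$ be the $Q(\Lambda)$-span of $\cN(G)$.

In section \ref{sufficiency} we show that $G$ contains a congruence subgroup as soon as $\cL(G) = \Sl_2(E)$ for a field $E$. In section \ref{span} we show that $\cL(G)$ has this form when $G$ is irreducible and contains two particular matrices. In section \ref{proof} we find these matrices in $\im \rho_F$ and identify $E$, which proves Theorem \ref{main}. Section \ref{integrality} contains the proof of Theorem \ref{integral} and the example, and is not needed for Theorem \ref{main}.

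\section{Sufficiency of a large Lie algebra}\label{sufficiency}
We first explain how to pass from $\cL(G)$ back to $G$.

\begin{proposition}\label{approximation}
Let $G \subseteq \GL_2(K)$ be a closed subgroup and $R$ a $\Lambda$-subalgebra of $K$ that is finite over $\Lambda$. If $\cL(G) = \Sl_2(Q(R))$, then $G \supseteq \Gamma_R(bR)$ for some nonzero $b \in \Lambda$.
\end{proposition}

\begin{proof}
Choose a $Q(\Lambda)$-basis $\bn_1, \ldots, \bn_d$ of $\cL(G)$ in $\cN(G)$. Since $Q(R) = Q(\Lambda)R$ and $\cN(G)$ is stable under multiplication by $\Lambda$, we may assume that each $\bn_i$ lies in $\Sl_2(R)$. As $\Sl_2(R)$ is finitely generated over $\Lambda$, there is a nonzero $a \in \m_\Lambda$ with
\[
a\,\Sl_2(R) \subseteq \Lambda\bn_1 + \cdots + \Lambda\bn_d.
\]
We show that $b = a^3$ works.

Let $m \geq 3$ and $\bx = 1 + a^m\by \in \Gamma_R(a^mR)$. The equation $\det \bx = 1$ gives $\tr \by = -a^m\det \by$. Hence $\by_0 = \by - \frac{1}{2}\tr \by \in \Sl_2(R)$ satisfies $\bx \equiv 1 + a^m\by_0 \bmod a^{2m}$. Write $a\by_0 = \sum c_i\bn_i$ with $c_i \in \Lambda$, and put
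\[
\bg_m = \prod_{i = 1}^d (1 + a^{m - 1}c_i\bn_i) \in G \cap \SL_2(R).
\]
Expanding the product gives $\bg_m \equiv 1 + a^m\by_0 \bmod a^{2m - 2}$. Since $2m - 2 \geq m + 1$, we get $\bg_m^{-1}\bx \in \Gamma_R(a^{m + 1}R)$.

Repeating this step, we see that every element of $\Gamma_R(a^3R)$ is the limit in $M_2(R)$ of a sequence of products $\bg_3\bg_4\cdots\bg_m \in G$. It lies in $G$ because $G$ is closed.
\end{proof}

\section{Computing the Lie algebra}\label{span}
We now give a criterion for the hypothesis of Proposition \ref{approximation}. With $t$ as in (G2), put
\[
\bJ = \begin{pmatrix} t & 0\\ 0 & 1 \end{pmatrix}, \quad
\be_+ = \begin{pmatrix} 0 & 1\\ 0 & 0 \end{pmatrix}, \quad
\bh = \begin{pmatrix} 1 & 0\\ 0 & -1 \end{pmatrix}, \quad
\be_- = \begin{pmatrix} 0 & 0\\ 1 & 0 \end{pmatrix}.
\]

\begin{proposition}\label{lie}
Let $G \subseteq \GL_2(K)$ be a closed subgroup that acts irreducibly on $K^2$ and contains $\bJ$ and $1 + \be_+$. Then $\cL(G) = \Sl_2(E)$ for a field $E$ between $Q(\Lambda)$ and $K$. Moreover, $G$ lies in the normalizer of $\Sl_2(E)$ in $\GL_2(K)$, which is $K^\times\GL_2(E)$.
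\end{proposition}

\begin{proof}
Write $\cN = \cN(G)$ and $\cL = \cL(G)$. The set $\{c \in \Lambda : 1 + c\be_+ \in G\}$ is a closed additive subgroup of $\Lambda$ that contains $1$. Conjugation by $\bJ$ shows that it is stable under multiplication by $t$. It therefore contains the closure of $\Z[t]$, which is $\Lambda$. Thus $\be_+ \in \cN$.

Conjugation by $G$ preserves $\cN$, and hence $\cL$. For $\bn \in \cN$ and $\bx \in \cL$, the matrices $1 \pm \bn$ are mutually inverse elements of $G$, so
\[
2[\bn, \bx] = (1 + \bn)\bx(1 - \bn) - (1 - \bn)\bx(1 + \bn) \in \cL.
\]
Therefore $\cL$ is a Lie algebra over $Q(\Lambda)$.

Conjugation by $\bJ$ multiplies $\be_+, \bh, \be_-$ by $t, 1, t^{-1}$, which are distinct elements of $Q(\Lambda)$. Hence
\[
\cL = E_+\be_+ \oplus E_0\bh \oplus E_-\be_-
\]
for some $Q(\Lambda)$-subspaces $E_+, E_0, E_-$ of $K$, and $1 \in E_+$. Also $E_- \neq 0$. Otherwise $\cN$ would consist of multiples of $\be_+$, and $G$ would stabilize the line $\ker \be_+$.

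The relations $[\be_+, \be_-] = \bh$ and $[\bh, \be_\pm] = \pm 2\be_\pm$ give
\[
E_+E_- \subseteq E_0, \qquad E_0E_+ \subseteq E_+, \qquad E_0E_- \subseteq E_-.
\]
As $1 \in E_+$, the first two inclusions show that $E_- \subseteq E_0 \subseteq E_+$. For a nonzero $c \in E_-$, the first and third show that $c^2E_+ \subseteq E_-$, so $\dim E_+ \leq \dim E_-$. The three spaces are finite dimensional, so they are equal. Their common value $E$ is a finite dimensional $Q(\Lambda)$-subalgebra of $K$, hence a field, and $\cL = \Sl_2(E)$.

Finally, a matrix that normalizes $\Sl_2(E)$ induces an $E$-algebra automorphism of $M_2(E) = E \oplus \Sl_2(E)$. Such an automorphism is inner, and the centralizer of $M_2(E)$ in $M_2(K)$ is $K$. So the normalizer is $K^\times\GL_2(E)$.
\end{proof}

\section{Proof of Main Theorem}\label{proof}
It remains to apply these two propositions to $\im \rho_F$. The unipotent matrix comes from the case of base field $\Q$ of Theorem 1 in \cite{Zhao}, which builds on work of Hida \cite{H13}.

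\begin{theorem}[Zhao]\label{zhao}
Let $f$ be a $p$-ordinary cuspidal eigenform of weight two without CM. Then the restriction to $D_p$ of its $p$-adic Galois representation $\rho_f$ is indecomposable.
\end{theorem}

Zhao also gives a version for families. We include the short deduction, to make clear that it needs no residual hypothesis.

\begin{lemma}\label{basis}
There is a basis of $K^2$ in which $\im \rho_F$ contains $\bJ$ and $1 + \be_+$.
\end{lemma}

\begin{proof}
Choose an inertia element $\tau \in D_p$ with cyclotomic character $1 + p$. Then $\chi_1(\tau) = \delta(\tau) = 1$, so $\varepsilon(\tau) = t$ by (G2). By (G3) there is a basis in which $\rho_F(D_p)$ is upper triangular and $\rho_F(\tau) = \bJ$. It suffices to show that $\rho_F(D_p)$ is not abelian. For then some commutator equals $1 + c\be_+$ with $c \neq 0$, and rescaling a basis vector makes $c = 1$.

First, some weight two specialization $f$ of $F$ does not have CM. Indeed, the character $\eta$ of a CM specialization is quadratic and unramified outside $N$, so there are finitely many possibilities for it. If one of them occurred for infinitely many weight two specializations, then for each $\ell \nmid N$ the element $(\eta(\ell) - 1)a(\ell, F)$ would lie in infinitely many height one primes of $\I$. It would then vanish, and $F$ would have CM.

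Now suppose that $\rho_F(D_p)$ is abelian. Then $\tr \rho_F(gxy) = \tr \rho_F(gyx)$ for all $g \in G_\Q$ and $x, y \in D_p$, and this identity specializes to $\rho_f$. Since $\rho_f$ is absolutely irreducible \cite{R77}, its image spans the matrix algebra, so $\rho_f(D_p)$ is abelian. As $\rho_f(\tau)$ has the two distinct eigenvalues $1$ and $\det \rho_f(\tau)$, the group $\rho_f(D_p)$ is diagonalizable. This contradicts Theorem \ref{zhao}.
\end{proof}

We use this basis for the rest of the paper, and put $G = \im \rho_F$. Let $E$ be the field given by Proposition \ref{lie}. The ring $R = \I' \cap E$ is finite over $\Lambda$, and $Q(R) = E$ because $K = Q(\Lambda)\I'$. Propositions \ref{approximation} and \ref{lie} give a nonzero $b \in \Lambda$ with
\begin{equation}\label{sandwich}
\Gamma_R(bR) \subseteq G \subseteq K^\times\GL_2(E).
\end{equation}
The conjugate self-twists can be read off from these inclusions.

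\begin{proposition}\label{twists}
The extension $K/E$ is Galois with group $\Gamma$. Each $\sigma \in \Gamma$ preserves $\I'$, its character $\eta_\sigma$ takes values in $\Z_p[\chi]$, and
\begin{equation}\label{exact}
\sigma(\rho_F(g)) = \eta_\sigma(g)\rho_F(g) \qquad \text{for all } g \in G_\Q.
\end{equation}
\end{proposition}

\begin{proof}
Let $\sigma \in \Gal(\overline{K}/E)$. By the second inclusion in \eqref{sandwich}, we have $\sigma(\rho_F(g)) = \eta(g)\rho_F(g)$ for a scalar $\eta(g) \in \overline{K}^\times$, and $\eta$ is necessarily a homomorphism. Since $\sigma$ fixes $\Lambda$, taking determinants gives
\begin{equation}\label{square}
\eta^2 = \sigma(\chi_1)/\chi_1.
\end{equation}
Let $n$ be the order of $\chi_1$. On the $2n$-th roots of unity $\sigma$ acts by an odd power $2j + 1$. Thus $\eta(g) = \pm\chi_1(g)^j$, so $\eta$ has finite image in $\Z_p[\chi]^\times$. Its kernel is the inverse image under $\rho_F$ of the $\Lambda$-module of matrices fixed by $\sigma$, so it is closed, and therefore open. By the Kronecker--Weber theorem $\eta$ is a Dirichlet character. Taking traces gives $\sigma(a(\ell, F)) = \eta(\ell)a(\ell, F)$ for $\ell \nmid N$. Hence $\sigma$ preserves $\I'$ and $K$. This proves that $K/E$ is Galois, that $\Gal(K/E) \subseteq \Gamma$, and that the remaining assertions hold for elements of $\Gal(K/E)$.

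Conversely, let $\sigma \in \Gamma$ and let $m$ be the order of $\eta_\sigma$. By continuity and the Chebotarev density theorem, $\sigma$ fixes $(\tr \bx)^m$ for all $\bx \in G$. For $z \in R$ and $i \in \Z$, the matrix $(1 + ibz\be_+)(1 + b\be_-)$ lies in $G$ by \eqref{sandwich} and has trace $2 + ib^2z$. So
\[
(2 + ib^2\sigma(z))^m = (2 + ib^2z)^m \qquad \text{for all } i \in \Z.
\]
Comparing the linear terms of these polynomials in $i$ gives $\sigma(z) = z$. Thus $\sigma$ fixes $Q(R) = E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{twists} we have $\I_0 = \I' \cap E = R$ and $Q(\I_0) = E$. The theorem is now \eqref{sandwich}.
\end{proof}

\begin{remark}
Some local information beyond the eigenvalues of $\bJ$ is needed. Let $\Lambda_+ \subset \Lambda$ be the ring fixed by the involution $t \mapsto t^{-1}$. The compact irreducible group $\Lambda^\times\SL_2(\Lambda_+)$ contains a matrix with eigenvalues $t$ and $1$, since $t^{1/2} + t^{-1/2} \in \Lambda_+$. But $\tr^2/\det$ takes values in $\Lambda_+$ on this group, so no conjugate of it contains a congruence subgroup of $\SL_2(\Lambda)$.
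\end{remark}

\section{Obtaining an integral conjugation}\label{integrality}
We turn to Theorem \ref{integral}, keeping the notation of section \ref{proof}. We first find all the bases in which a congruence subgroup appears.

\begin{lemma}\label{all bases}
Let $\gamma \in \GL_2(K)$. Then $\gamma G\gamma^{-1}$ contains a congruence subgroup of $\SL_2(\I_0)$ if and only if $\gamma \in K^\times\GL_2(E)$.
\end{lemma}

\begin{proof}
We have $\cL(\gamma G\gamma^{-1}) = \gamma\,\Sl_2(E)\gamma^{-1}$. If $\gamma \in K^\times\GL_2(E)$, this is $\Sl_2(E)$ and Proposition \ref{approximation} applies. If $\gamma G\gamma^{-1} \supseteq \Gamma_{\I_0}(\Aa)$ with $\Aa \neq 0$, this Lie algebra contains $\Aa\be_+$ and $\Aa\be_-$, which generate $\Sl_2(E)$ as a Lie algebra over $Q(\Lambda)$. Comparing dimensions, we see that $\gamma$ normalizes $\Sl_2(E)$.
\end{proof}

We also use Carayol's descent theorem (Th\'eor\`eme 2 of \cite{C}) in the following form. Let $A \subseteq A'$ be a finite extension of complete noetherian local rings with finite residue fields. If a subgroup of $\GL_2(A')$ has traces in $A$ and absolutely irreducible reduction, then it is conjugate in $\GL_2(A')$ to a subgroup of $\GL_2(A)$.

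\begin{proof}[Proof of Theorem \ref{integral}]
Write $\rho = \gamma\rho_F\gamma^{-1}$ with $\gamma \in \GL_2(K)$. We are free to replace $\rho$ by a $\GL_2(\I')$-conjugate. If $\im \rho$ contains a congruence subgroup of $\SL_2(\I_0)$, then $\gamma \in K^\times\GL_2(E)$ by Lemma \ref{all bases}. So \eqref{exact} holds with $\rho$ in place of $\rho_F$, and reducing it modulo $\m_{\I'}$ gives \eqref{int}.

Now assume \eqref{int} and fix $g \in G_\Q$. Write $\chi_1(g) = \xi^2\zeta$ with $\xi, \zeta \in \I'$ roots of unity, of $p$-power order and of order prime to $p$ respectively. By \eqref{exact} and \eqref{square},
\[
c_\sigma = \eta_\sigma(g)\,\xi/\sigma(\xi)
\]
is a $1$-cocycle on $\Gamma$ with $c_\sigma^2 = \sigma(\zeta)/\zeta$. Its values therefore lie in the group of roots of unity of $\I'$ of order prime to $p$, which reduction identifies with $\F^\times$. By \eqref{int} the cocycle factors through $\Gal(\F/\F^\Gamma)$. Hilbert's Theorem 90 gives a root of unity $y \in \I'$ with $c_\sigma = \sigma(y)/y$. The unit $\lambda_g = \xi y$ then satisfies $\sigma(\lambda_g) = \eta_\sigma(g)\lambda_g$ for all $\sigma \in \Gamma$, so $\lambda_g^{-1}\rho_F(g) \in \GL_2(E)$ by \eqref{exact}.

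Consider the group $H = \GL_2(\I') \cap \gamma\GL_2(E)\gamma^{-1}$. Its traces lie in $\I' \cap E = \I_0$. It contains every $\lambda_g^{-1}\rho(g)$, so its reduction is absolutely irreducible. By Carayol's theorem we may assume that $H \subseteq \GL_2(\I_0)$. Now $H$ contains four matrices that are linearly independent over $K$, and these form an $E$-basis of both $M_2(E)$ and $\gamma M_2(E)\gamma^{-1}$. Thus $\gamma \in K^\times\GL_2(E)$, and Lemma \ref{all bases} completes the proof.
\end{proof}

We end by showing that \eqref{int} can fail. The involution in the example is of the type studied in \cite{DHI} and \cite{CV}.

\begin{example}\label{example}
Let $p = 5$ and let $\psi$ be the quadratic character of conductor $29$, so that $\psi(2) = -1$ and $\psi(5) = 1$. The space $S_2(\Gamma_0(29), \psi)$ is spanned by the non-CM newform
\[
f = q + \sqrt{-5}\,q^2 - \sqrt{-5}\,q^3 - 3q^4 - 3q^5 + \cdots,
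\]
which has coefficients in $\Z[\sqrt{-5}]$, and by its complex conjugate $f^c$ (Section 7.7 of \cite{S}; the LMFDB label is 29.2.b.a). Both are ordinary at $5$, and they are congruent modulo $\sqrt{-5}$. Let $\TT$ be the corresponding local factor of Hida's Hecke algebra of tame level $29$. It is finite and free over $\Lambda$.

A newform of weight two, level $145$ and character $\psi$ has $U_5$-eigenvalue $\pm 1 \not\equiv -3 \bmod 5$, so it does not contribute to $\TT$. By Hida's control theorem, the quotient of $\TT$ by $1 + T - (1 + p)^2$ is therefore the discrete valuation ring $\Z_5[\sqrt{-5}]$. It follows that $\TT$ is a regular local ring of rank two over $\Lambda$, generated by the Hecke operator $T(2)$. It defines a primitive non-CM family $F$ with $\I = \I' = \TT$ and $\F = \F_5$. Let $\sigma$ be the nontrivial automorphism of $K/Q(\Lambda)$.

Twisting by $\psi$ permutes the ordinary primitive families of tame level $29$ whose character at $29$ is $\psi$. The twist of $F$ passes through the twist $f^c$ of $f$, so it also belongs to $\TT$. It differs from $F$ because $a(2, F) \neq 0$, so it is $\sigma(F)$. Hence $\Gamma = \{1, \sigma\}$ and $\eta_\sigma = \psi$. Since $\sigma$ acts trivially on $\F_5$, condition \eqref{int} fails.

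On the other hand, $H_0 = \ker \psi$ contains $D_5$, and on inertia $\bar{\varepsilon}/\bar{\delta}$ is the mod $5$ cyclotomic character. So $\brho_F$ is $H_0$-regular. The semisimple representation $\brho_F$ is isomorphic to $\brho_F \otimes \psi$. If it were a sum of two characters over $\overline{\F}_5$, their ratio would be $\psi$, which is unramified at $5$. This is impossible, so $\brho_F$ is absolutely irreducible. Thus $F$ satisfies the hypotheses of \cite{La} and $\rho_F$ is $\I_0$-full, but no conjugate of $\rho_F$ with values in $\GL_2(\I)$ has a congruence subgroup of $\SL_2(\I_0)$ in its image.
\end{example}

\end{document}
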